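\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Sampling measures and uniqueness sets in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaming and Malinnikova proved a two-sided sampling inequality, on certain unions of
submanifolds, for functions whose $\dot B^{m/p}_{p,1}$ seminorm is controlled by their
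$L^p$ norm. We find all measures for which such an inequality holds, in every space
$B^s_{p,q}(\R^d)$ with $s>0$, $0<p<\infty$, $0<q\le\infty$. For $p,q\ge1$ we also
characterize the lower inequality, that is, the uncertainty principle, on its own.
In this range, if the space contains unbounded functions, then all closed uniqueness
sets carry sampling measures precisely when $q\ge p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
Heisenberg's inequality $\|f\|_2^2\le2\|xf\|_2\|f'\|_2$ shows that a function with a small
derivative cannot live near a single point. Strichartz observed that such a function
cannot avoid a well spread sequence either.

\begin{known}[Strichartz, \cite{Str}]
Let the points $a_j$ divide $\R$ into intervals of length at most $b$. Every
$f\in W^{1,2}(\R)$ with $b\sum_j|f(a_j)|^2\le(1-\eps)^2\|f\|_2^2$ satisfies
$b\|f'\|_2\ge c\eps\|f\|_2$.
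\end{known}

Jaming and Malinnikova turned this into a sampling theorem for Besov spaces. Write $[f]$
for the homogeneous seminorm of $B^s_{p,q}(\R^d)$ and put
\[
\cC_N=\{f\in L^p(\R^d):[f]\le N\|f\|_p\}.
\]

\begin{known}[Jaming--Malinnikova, \cite{JM}]
Let $1\le p<\infty$, $m\in\{1,\dots,d\}$, $s=m/p$ and $q=1$. Let $G=\R^{d-m}\times E$, where
the cubes $x+[-b,b]^m$, $x\in E$, cover $\R^m$ with multiplicity at most $D$. If
$Nb^s<\delta(d,p,m,D)$, then $b^m\int_G|f|^p\dd\cH^{d-m}$ is comparable to $\|f\|_p^p$ on $\cC_N$.
\end{known}

They also treat unions of $(d-m)$-dimensional manifolds that admit a regular family of
transversal fibres. Jaming and Negreira \cite{JN} carried the case of point samples,
$m=d$, to spaces of homogeneous type. These results give sufficient conditions. The
purpose of this paper is to give necessary and sufficient ones in $\R^d$, for
arbitrary measures and with no relation between $s$, $p$ and $q$.

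Measures are positive, Borel and locally finite. Let $A_N(\mu)$ and $B_N(\mu)$ be the best
constants in
\begin{equation}\label{eq:S}
A\|f\|_p^p\le\int|f|^p\dd\mu\le B\|f\|_p^p,\qquad f\in\cC_N.
\end{equation}
We call $\mu$ a \emph{sampling measure} for $\cC_N$ if $A_N(\mu)>0$ and $B_N(\mu)<\infty$.
A set is a \emph{uniqueness set} for $\cC_N$ if no nonzero $f\in\cC_N$ vanishes on it.

The answer depends only on the masses of dyadic cubes. For $b>0$ let $\cD^b_j$ consist of
the cubes $Q=b2^{-j}(k+[0,1)^d)$, $k\in\Z^d$, of side $\ell(Q)=b2^{-j}$, and let
$\cD^b=\bigcup_{j\ge0}\cD^b_j$. Put
\[
\alpha=d-sp,\qquad \theta(Q)=\frac{\mu(Q)}{b^{sp}\ell(Q)^\alpha},\qquad
\gamma_b(\mu)=\inf_{P\in\cD_0^b}\frac{\mu(P)}{b^d}.
\]
We write $t'$ for the exponent conjugate to $t$, with $t'=\infty$ if $t\le1$. When $p>1$, a
cube $R\in\cD^b$ has the \emph{profile} $e(R)=(e_j(R))_{j\ge0}$, where
\[
e_j(R)=\frac1{\mu(R)}\sum_{Q\in\cD^b_j,\ Q\subset R}\theta(Q)^{p'-1}\mu(Q)
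\]
(and $e(R)=0$ if $\mu(R)=0$). We measure the size of the convex hull of the profiles by
\begin{equation}\label{eq:Ta}
T_b(\mu)=\sup\Big\{\Big\|\sum_{R\in\cD^b}c_Re(R)\Big\|_{\ell^{q'/p'}}^{p-1}:
c_R\ge0,\ \sum c_R\le1\Big\}.
\end{equation}
For $q\le p$ this is $\sup_R\|e(R)\|_{\ell^{q'/p'}}^{p-1}$, and for $q\le1$ it is
$\sup_Q\theta(Q)$. When $p\le1$ we set
\begin{equation}\label{eq:Tb}
T_b(\mu)=\Big\|\Big(\sup_{Q\in\cD_j^b}\theta(Q)\Big)_{j\ge0}\Big\|_{\ell^{(q/p)'}},
\end{equation}
with one exception: if $sp=d$ and $p<\min(1,q)$, then
\begin{equation}\label{eq:Tc}
T_b(\mu)=\sup_{Q_j\in\cD^b_j}\Big\|\,\big\|\big(\theta(Q_j)^{1/q}\one_{Q_j}\big)_{j\ge0}
\big\|_{\ell^{q'}}\Big\|^p_{L^v(b^{-d}\mu)},\qquad\frac1v=\frac1p-\frac1q .
\end{equation}
In all cases $\gamma_b\le T_b$. Throughout, $c,C,\delta,\Lambda$ are positive constants that
depend only on $d,s,p,q$.

\begin{theorem}\label{th:1}
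Let $s>0$, $0<p<\infty$ and $0<q\le\infty$. A measure $\mu$ is a sampling measure for some
$\cC_N$ if and only if $\gamma_b(\mu)>0$ and $T_b(\mu)<\infty$ for some $b>0$. More precisely:
\begin{enumerate}
\item $B_N(\mu)\le CT_b(\mu)$ if $Nb^s\le1$, and $T_b(\mu)\le CB_N(\mu)$ if $Nb^s\ge1$;
\item $A_N(\mu)\ge\gamma_b(\mu)/2$ if $Nb^s\le\delta\,(\gamma_b(\mu)/T_b(\mu))^{1/p}$, and
$A_N(\mu)\le C\gamma_b(\mu)$ if $Nb^s\ge\Lambda$.
\end{enumerate}
\end{theorem}

The factor $(\gamma_b/T_b)^{1/p}$ is optimal when $sp<d$. In the setting of \cite{JM}, the
theorem shows that the manifolds, the fibres and the integrality of $m$ can all be
dropped; see Corollary \ref{cor:JM}.

The uncertainty principle proper is the left inequality in \eqref{eq:S}, and it can hold
when $T_b(\mu)=\infty$. For $p,q\ge1$ it is governed by the same expression, restricted to
the largest cubes. For $p>1$ define $W_b$ by \eqref{eq:Ta} with $R$ running over $\cD_0^b$
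only, and for $p=1$ put $W_b=T_b$. Call a measure $\nu$ \emph{$b$-balanced} if $\nu(P)=b^d$
for all $P\in\cD_0^b$.

\begin{theorem}\label{th:2}
Let $s>0$, $1\le p<\infty$ and $1\le q\le\infty$.
\begin{enumerate}
\item If $\nu$ is $b$-balanced and $Nb^s\le\delta W_b(\nu)^{-1/p}$, then $A_N(\nu)\ge1/2$.
In particular the support of $\nu$ is a uniqueness set for $\cC_N$.
\item Let $Nb^s\ge\Lambda$. If $A_N(\mu)>0$, there is a $b$-balanced $\nu$ with
$W_b(\nu)\le C$ and $A_N(\mu)\,\nu\le C\mu$. Likewise, every closed uniqueness set for $\cC_N$
supports a $b$-balanced $\nu$ with $W_b(\nu)\le C$.
\end{enumerate}
\end{theorem}

Let $w_b(\mu)$ be the supremum of the $t\ge0$ such that $\mu\ge t\nu$ for some $b$-balanced $\nu$
with $W_b(\nu)$ at most the constant in (ii). Then, for every measure $\mu$ and every $N$,
\[
\tfrac12\,w_{cN^{-1/s}}(\mu)\le A_N(\mu)\le C\,w_{CN^{-1/s}}(\mu),\qquad
B_N(\mu)\approx T_{N^{-1/s}}(\mu).
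\]
A constant factor in $N$ is the natural limit of precision here, since passing to an
equivalent seminorm has the same effect. Our last theorem decides when uniqueness alone
forces stable sampling.

\begin{theorem}\label{th:3}
Let $s>0$, $1\le p<\infty$ and $1\le q\le\infty$.
\begin{enumerate}
\item Suppose that $q\ge p$, or $sp>d$, or $sp=d$ and $q=1$. Then every closed uniqueness set
for $\cC_N$ supports a measure $\nu$ such that
\[
\tfrac12\|f\|_p^p\le\int|f|^p\dd\nu\le2\|f\|_p^p,\qquad f\in\cC_{cN}.
\]
\item In all other cases there is a closed $\Z^d$-periodic uniqueness set $G$ for some $\cC_N$
such that $\mu(G)=0$ whenever $B_{N'}(\mu)<\infty$ for some $N'$. If $sp<d$, one can also
have $\cH^{d-sp}(G)=0$.
\end{enumerate}
\end{theorem}

Thus, in the spaces $B^{m/p}_{p,1}$ of \cite{JM} with $p>1$ and $m<d$, Strichartz's principle
holds on some sets of zero $\cH^{d-m}$ measure.

Let us indicate what was known. The right inequality in \eqref{eq:S} amounts to a trace
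embedding into $L^p(\mu)$. The role of the condition $\sup\theta(Q)<\infty$ for $q=1$ is known:
see Gulisashvili \cite{Gu}, and Chikalov \cite{Ch} for necessity and sufficiency in metric
spaces. The case $q=p$ is classical \cite{AH,Ma,Tr2}, and \eqref{eq:Ta} is then a testing
condition of Kerman--Sawyer type \cite{KS}. Capacitary estimates for $q\ne p$ are due to
Netrusov \cite{Ne} and to Adams and Xiao \cite{AX}. For the left inequality, the closest
results are the capacitary criteria of Molchanov and Maz'ya in Sobolev spaces \cite{Ma}, and
the estimates of Bozzola and Talluri \cite{BT} for functions vanishing on a set when $q=p$
and $s<1$. For general $q$ two new effects appear. If $q>p$, testing one cube at a time
is not enough for either inequality (Example \ref{ex:hull}). If $q<p$, uniqueness
and sampling separate, as Theorem \ref{th:3} shows. We do not characterize the left inequality
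alone when $\min(p,q)<1$.

After fixing notation, we prove Theorem \ref{th:1} in Section 2 and specialize it to
Hausdorff measures. Section 3 contains the proofs of Theorems \ref{th:2} and \ref{th:3} and
an application to reconstruction from samples.

\subsection{Preliminaries on Besov spaces and dyadic cubes}
Let $M=\lfloor s\rfloor+1$ and $\omega(f,t)=\sup_{|y|\le t}\|\Delta_y^Mf\|_p$. The space
$B^s_{p,q}$ consists of the $f\in L^p$ for which
\[
[f]=\Big(\int_0^\infty\big(t^{-s}\omega(f,t)\big)^q\frac{\mathrm{d}t}t\Big)^{1/q}
\approx\big\|\big(2^{js}\omega(f,2^{-j})\big)_{j\in\Z}\big\|_{\ell^q}
\]
is finite. For $p\ge1$ this seminorm is equivalent to the Littlewood--Paley one used in
\cite{JM}, see \cite{Tr1}. Put $\rho=\min(1,p)$, so that $\|\cdot\|_p^\rho$ is subadditive. We
use Whitney's inequality in the following form \cite{DP,HN}: for $0<p<\infty$ and every cube
$Q$ of side $\ell$,
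\begin{equation}\label{eq:Wh}
\inf_{\deg\pi<M}\int_Q|f-\pi|^p\le C\ell^{-d}\int_{|y|\le\ell}\int_Q|\Delta^M_yf(x)|^p\dd x\dd y .
\end{equation}

We call $x$ a Lebesgue point of $f$ if the means of $|f-z|^p$ over the balls $B(x,t)$ tend
to $0$ as $t\to0$, for some number $z$. We then set $f(x)=z$, and we set $f(x)=0$ at all
other points. The second convention is harmless. The proofs show that $\mu$-almost every
point is a Lebesgue point when $T_b(\mu)<\infty$, and also when $\mu$ is balanced with
$W_b(\mu)<\infty$, and all necessary conditions are obtained by testing on $C_c^\infty$.

Replacing $f$ by $f(b\,\cdot)$ and $\mu$ by $b^{-d}\mu(b\,\cdot)$ changes $N$ into $Nb^s$ and
$\gamma_b,T_b,W_b$ into $\gamma_1,T_1,W_1$. \emph{We therefore take $b=1$ in the proofs} and
omit the superscript. The letter $P$ then denotes a cube of $\cD_0$, and a \emph{step
function} is a function $h=\sum_Ph_P\one_P$.

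Let $\lambda Q$ be the concentric dilate of $Q$ and let $Q^*$ be the interior of $\frac54Q$. Fix
functions $\phi_Q\in C_c^\infty$, translates and dilates of a single one, with
$\one_{Q^*}\le\phi_Q\le\one_{2Q}$. A \emph{sequence} is a family $a=(a_Q)_{Q\in\cD}$ of
nonnegative numbers; it is \emph{finite} if it has finite support. We put
\begin{gather*}
Ua=\sum_Qa_Q\one_Q,\qquad Va=\sum_Qa_Q\one_{Q^*},\\
x_j(a)=2^{-j\alpha}\sum_{Q\in\cD_j}a_Q^p,\qquad
\|a\|_*=\|(x_j(a))_{j\ge0}\|_{\ell^{q/p}}^{1/p},\qquad
\tau(\mu)=\sup_{\|a\|_*\le1}\int(Ua)^p\dd\mu .
\end{gather*}
By monotone convergence, finite sequences suffice in the last supremum. Generation $j$
contributes to $Ua$ a function of $L^p$ norm $2^{-js}x_j(a)^{1/p}$, so
\begin{equation}\label{eq:Leb}
\|Ua\|_p\le C\|a\|_* .
\end{equation}

\section{Sampling measures}

In this section $s>0$, $0<p<\infty$ and $0<q\le\infty$.

\subsection{Localization inequalities}
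We first pass from functions to sequences and back. The two lemmas below are variants of
standard facts on local polynomial approximation and atoms, cf. \cite{DP,HN}.

\begin{lemma}\label{lem:an}
Let $f\in B^s_{p,q}$ and $\eps>0$. There are step functions $h$ and $g\ge0$ and a sequence $a$
such that $|f-h|\le g+Ua$ everywhere, and
\[
\|g\|_p\le\eps\|f\|_p+C_\eps[f],\qquad\|a\|_*\le C[f].
\]
Every point where $Ua$ is finite is a Lebesgue point of $f$.
\end{lemma}

\begin{proof}
For $Q\in\cD_j$, $j\in\Z$, let $\pi_Q$ be a best approximation to $f$ in $L^p(3Q)$ among
polynomials of degree less than $M$, and let $E_Q^p$ be the mean of $|f-\pi_Q|^p$ over $3Q$.
Summing \eqref{eq:Wh} gives $\sum_{Q\in\cD_j}2^{-jd}E_Q^p\le C\omega(f,3\cdot2^{-j})^p$. Hence
\begin{equation}\label{eq:E}
\Big\|\Big(2^{-j\alpha}\sum_{Q\in\cD_j}E_Q^p\Big)_{j\in\Z}\Big\|_{\ell^{q/p}}\le C[f]^p.
\end{equation}
If $\hat Q$ is the parent of $Q$, then $3Q\subset3\hat Q$, so $E_Q\le CE_{\hat Q}$. All
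quasi-norms on polynomials of degree less than $M$ are equivalent, and therefore
\begin{equation}\label{eq:par}
\sup_{3Q}\big(|\pi_Q-\pi_{\hat Q}|+\ell(Q)|\nabla(\pi_Q-\pi_{\hat Q})|\big)\le CE_{\hat Q}.
\end{equation}

Let $x\in Q_j\in\cD_j$ and suppose that $\sum_{j\ge0}E_{Q_j}<\infty$. By \eqref{eq:par},
$\pi_{Q_j}(x)$ converges to a number $z$, and
\[
2^{-j}\sup_{3Q_j}|\nabla\pi_{Q_j}|\le2^{-j}\sup_{3Q_0}|\nabla\pi_{Q_0}|
+C\sum_{0\le i<j}2^{i-j}E_{Q_i}\longrightarrow0 .
\]
So $\sup_{3Q_j}|\pi_{Q_j}-z|\to0$. Since $E_{Q_j}\to0$ and $B(x,2^{-j})\subset3Q_j$, the point
$x$ is a Lebesgue point and $f(x)=z$. With $a_Q=CE_Q$ we obtain $|f-\pi_P|\le Ua$ on each $P$,
and $\|a\|_*\le C[f]$ by \eqref{eq:E}.

Now fix an integer $L\ge1$. Given $P$, let $R\in\cD_{-L}$ contain it, let $h_P$ be the value
of $\pi_R$ at the centre of $P$, and put $g_P=\sup_P|\pi_P-h_P|$. Then $|f-h|\le g+Ua$, and
\[
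g_P\le\sup_P|\pi_P-\pi_R|+C\sup_{P}|\nabla\pi_R|
\le C\sum_{P\subsetneq Q\subset R}E_Q+C2^{-L}\Big(\frac1{|3R|}\int_{3R}|f|^p\Big)^{1/p}.
\]
Each $R$ contains $|R|$ unit cubes, so \eqref{eq:E} gives $\|g\|_p\le C_L[f]+C2^{-L}\|f\|_p$.
Take $L$ large.
\end{proof}

\begin{lemma}\label{lem:syn}
Let $a$ be a finite sequence and $f=\sum_{j\ge0}f_j$, where the $f_j$ are smooth and
$|\partial^\beta f_j|\le2^{j|\beta|}\sum_{Q\in\cD_j}a_Q\one_{2Q}$ for $|\beta|\le M$. Then
$\|f\|_p+[f]\le C\|a\|_*$.
\end{lemma}

\begin{proof}
Put $\xi_j=x_j(a)^{1/p}$. Fixed dilates of the cubes of one generation have bounded overlap, so
$\|f_j\|_p\le C2^{-js}\xi_j$. This bounds $\|f\|_p$. For $|y|\le2^{-j}$ we also have
$|\Delta_y^Mf_j(x)|\le C|y|^M\sup_{B(x,M2^{-j})}|\nabla^Mf_j|$. Hence
$\omega(f_j,t)\le C\min(1,2^jt)^M2^{-js}\xi_j$ for all $t>0$, and for $k\in\Z$
\[
\big(2^{ks}\omega(f,2^{-k})\big)^\rho\le
C\sum_{j\ge0}\min\big(2^{(k-j)s},2^{(j-k)(M-s)}\big)^\rho\xi_j^\rho .
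\]
The kernel decays geometrically in $|j-k|$, so it acts boundedly on $\ell^{q/\rho}$.
\end{proof}

\begin{proposition}\label{pr:red}
For every measure $\mu$, every $N>0$ and every finite sequence $a$,
\begin{gather}
B_N(\mu)\le C(1+N)^p\tau(\mu),\label{eq:up}\\
\int(Va)^p\dd\mu\le C(1+N^{-1})^pB_N(\mu)\|a\|_*^p.\label{eq:test}
\end{gather}
If $\nu$ is $1$-balanced and $N\le\delta\tau(\nu)^{-1/p}$, then $A_N(\nu)\ge1/2$ and
$B_N(\nu)\le2$.
\end{proposition}

\begin{proof}
Let $f\in\cC_N$ and take $h,g,a$ from Lemma \ref{lem:an} with $\eps=1$. By \eqref{eq:Leb}, the
step function $|h|+g$ has $L^p$ norm at most $C(1+N)\|f\|_p$. Adding its values to
generation $0$ of $a$, we get $|f|\le U\tilde a$ with $\|\tilde a\|_*\le C(1+N)\|f\|_p$. This
proves \eqref{eq:up}.

Let $0\ne f\in C_c^\infty$, and let $\kappa$ be the constant in the quasi-triangle inequality
for $[\,\cdot\,]$. By dilating, translating and multiplying a bump, we find
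$\varphi\in C_c^\infty$ with support disjoint from that of $f$ and with
$2\kappa[\varphi]\le N\|\varphi\|_p=2\kappa[f]$. Then
$[f+\varphi]\le N\|\varphi\|_p\le N\|f+\varphi\|_p$, so
\[
\int|f|^p\dd\mu\le B_N(\mu)\|f+\varphi\|_p^p=B_N(\mu)\big(\|f\|_p^p+(2\kappa[f]/N)^p\big).
\]
Taking $f=\sum a_Q\phi_Q\ge Va$ and using Lemma \ref{lem:syn}, we get \eqref{eq:test}.

If $\nu$ is $1$-balanced, then $\tau(\nu)\ge1$, and a step function has the same norm in
$L^p(\nu)$ as in $L^p$. For $f\in\cC_N$, Lemma \ref{lem:an} and \eqref{eq:Leb} give
\begin{align*}
\big|\|f\|_{L^p(\nu)}^\rho-\|f\|_p^\rho\big|&\le\|f-h\|_{L^p(\nu)}^\rho+\|f-h\|_p^\rho\\
&\le2\|g\|_p^\rho+C\big(\tau(\nu)^{1/p}\|a\|_*\big)^\rho
\le(2\eps^\rho+C_\eps\delta^\rho)\|f\|_p^\rho .
\end{align*}
Choose first $\eps$ and then $\delta$ small.
\end{proof}

\subsection{The dyadic trace inequality}
We now compute $\tau$. Case 1 below uses the familiar principal cubes of two-weight theory,
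and Case 3 uses a discrete Wolff potential in the spirit of \cite{COV}.

\begin{proposition}\label{pr:tau}
For every measure $\mu$ we have $cT_1(\mu)\le\tau(\mu)\le CT_1(\mu)$.
\end{proposition}

\begin{proof}
\emph{Case 1: $p>1$.} Cubes of measure zero are ignored. For $g\ge0$ let
$\langle g\rangle_Q$ be its $\mu$-average over $Q$, and put
\[
\Phi_j(g)=2^{j\alpha(p'-1)}\sum_{Q\in\cD_j}\Big(\int_Qg\dd\mu\Big)^{p'}
=\sum_{Q\in\cD_j}\theta(Q)^{p'-1}\mu(Q)\langle g\rangle_Q^{p'} .
\]
Duality in $\ell^q(\ell^p)$ gives
\begin{equation}\label{eq:dual}
\sup_{\|a\|_*\le1}\Big(\int g\,Ua\dd\mu\Big)^{p'}=\|\Phi(g)\|_{\ell^{q'/p'}} .
\end{equation}
Hence $\tau(\mu)$ is the supremum of $\|\Phi(g)\|_{\ell^{q'/p'}}^{p-1}$ over
$\int g^{p'}\dd\mu\le1$.

Given $c_R$ as in \eqref{eq:Ta}, take $g^{p'}=\sum_Rc_R\one_R/\mu(R)$. On $Q$ we have
$g^{p'}\ge\sum_{R\supset Q}c_R/\mu(R)$, so $\Phi(g)\ge\sum_Rc_Re(R)$ coordinatewise. Thus
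$T_1\le\tau$.

Conversely, let $\int g^{p'}\dd\mu\le1$. Let $\mathcal F$ be the smallest family that contains
the unit cubes and, with each $R$, the maximal dyadic $Q\subset R$ such that
$\langle g\rangle_Q>2\langle g\rangle_R$. If $R$ is the smallest member of $\mathcal F$
containing a cube $Q$, then $\langle g\rangle_Q\le2\langle g\rangle_R$. Therefore
\[
\Phi(g)\le2^{p'}\sum_{R\in\mathcal F}\langle g\rangle_R^{p'}\mu(R)\,e(R).
\]
The averages grow geometrically along each chain in $\mathcal F$. By Doob's maximal inequality,
\[
\sum_{R\in\mathcal F}\langle g\rangle_R^{p'}\mu(R)
\le2\int\sup_{Q\ni x}\langle g\rangle_Q^{p'}\dd\mu(x)\le C .
\]
So $\tau\le CT_1$.

\emph{Case 2: $T_1$ is given by \eqref{eq:Tb}.} Put $\theta_j=\sup_{Q\in\cD_j}\theta(Q)$ and
$u=(q/p)'$. Since $p\le1$,
\[
\int(Ua)^p\dd\mu\le\sum_Qa_Q^p\mu(Q)\le\sum_j\theta_jx_j(a)\le T_1\|a\|_*^p .
\]
For $p=1$ the first step is an equality, and duality gives $\tau=T_1$. For the converse in
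general, assume $0<\tau<\infty$. Testing on one cube gives $\sup_j\theta_j\le\tau$. This
settles the case $q\le p$, and also the case $\alpha<0$, where $\theta_j\le2^{j\alpha}\theta_0$.

There remains $\alpha>0$, $u<\infty$. Call $j$ \emph{good} if
$\theta_k\le2^{(k-j)\alpha/2}\theta_j$ for all $k\ge j$. Given $i$, an index $j\ge i$ that
maximizes $2^{-j\alpha/2}\theta_j$ is good and satisfies $\theta_i\le2^{-(j-i)\alpha/2}\theta_j$.
Hence $\sum_i\theta_i^u\le C\sum_{j\text{ good}}\theta_j^u$. Fix an integer $L$ with
$\sum_{n\ge1}2^{-nL\alpha/2}\le1/4$, and let $J$ be a finite set of good indices that are
congruent modulo $L$. For $j\in J$ choose $Q_j\in\cD_j$ with $\theta(Q_j)\ge\theta_j/2$. If $j<k$
are in $J$, then
\[
\mu(Q_k)\le2^{-k\alpha}\theta_k\le2\cdot2^{-(k-j)\alpha/2}\mu(Q_j).
\]
So the disjoint sets $Q_j\setminus\bigcup_{k\in J,\,k>j}Q_k$ have measure at least $\mu(Q_j)/2$.
For every sequence $a$ supported on the cubes $Q_j$ it follows that
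$\tau\|a\|_*^p\ge\frac14\sum_{j\in J}\theta_jx_j(a)$. By duality,
$\sum_{j\in J}\theta_j^u\le(4\tau)^u$. Summing over the $L$ residue classes gives $T_1\le C\tau$.

\emph{Case 3: $\alpha=0$ and $p<\min(1,q)$.} The value $(Ua)^p$ is the $\ell^{1/p}$ norm of
$(a_Q^p\one_Q)_Q$, so $\int(Ua)^p\dd\mu$ is a convex function of the variables $a_Q^p$. Once a
finite support and the sums $x_j(a)$ are fixed, these variables range over a product of
simplices, and the maximum is attained at a vertex. So in the definition of $\tau$ we may use
at most one cube $Q_j$ of each generation.

Fix finitely many such cubes, with $\mu_j=\mu(Q_j)>0$. Write $a_j=a_{Q_j}$, so that
$\|a\|_*=\|(a_j)\|_{\ell^q}$, and put
\[
Y=\big\|(\mu_j^{1/q}\one_{Q_j})_j\big\|_{\ell^{q'}},\qquad I=\int Y^v\dd\mu .
\]
By monotone convergence, $T_1$ is the supremum of $I^{p/v}$ over these families. We have
$Ua\le Y\|(a_j\mu_j^{-1/q}\one_{Q_j})_j\|_{\ell^q}$, and the last factor has norm $\|a\|_*$ in
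$L^q(\mu)$. H\"older's inequality gives $\int(Ua)^p\dd\mu\le I^{p/v}\|a\|_*^p$, whence
$\tau\le T_1$.

For the converse it suffices to find $a$ with $\int(Ua)^p\dd\mu\ge I$ and
$\|a\|_*\le CI^{1/q}$, because $1-p/q=p/v$. If $q=\infty$, take $a_j=1$. If $q\le1$, then $I$ is
the sum of $\mu_j^{v/p}$ over the maximal cubes of the family; take $a_j=\mu_j^{v/(pq)}$ for
these cubes and $a_j=0$ for the others. If $1<q<\infty$, put
\[
y_j=\mu_j^{q'-1},\qquad S_j=\sum_{Q_i\supset Q_j}y_i,\qquad\lambda=\frac{q-1}{q-p}\in(0,1),
\qquad a_j=y_jS_j^{\lambda-1}.
\]
The cubes containing a given point form a chain. Comparison with an integral thus shows that,
for $0<t\le1$,
\[
Y^{q't}\le\sum_jy_jS_j^{t-1}\one_{Q_j}\le t^{-1}Y^{q't}.
\]
Note that $q'\lambda p=v$. The choice $t=\lambda$ gives $(Ua)^p\ge Y^v$. Since
$a_j^q=\mu_jy_jS_j^{\lambda p-1}$, the choice $t=\lambda p$ gives, after integration,
$\sum_ja_j^q\le I/(\lambda p)$.
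\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Part (i) follows from Propositions \ref{pr:red} and \ref{pr:tau}, as $Ua\le Va$. If
$\gamma_1(\mu)>0$, the measure $\nu=\sum_P\mu|_P/\mu(P)$ is $1$-balanced and
$\gamma_1(\mu)\nu\le\mu$. Hence $\tau(\nu)\le CT_1(\mu)/\gamma_1(\mu)$, and Proposition
\ref{pr:red} gives the first half of (ii). For the second half, test \eqref{eq:S} on the integer
translates of a fixed bump supported in $(0,1)^d$; they belong to $\cC_\Lambda$ if $\Lambda$ is
large. Together, (i) and (ii) give the stated equivalence.
\end{proof}

\subsection{Some consequences}
We return to the spaces of \cite{JM}. Below, $\cH^{d-m}_\infty$ denotes Hausdorff content.

\begin{corollary}\label{cor:JM}
Let $1\le p<\infty$, let $m\in(0,d]$ be real, $s=m/p$, $q=1$, and let $G$ be a Borel set.
\begin{enumerate}
\item $\cH^{d-m}|_G$ is a sampling measure for some $\cC_N$ if and only if there are
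$b,\gamma,K>0$ such that, for all $P\in\cD_0^b$ and $Q\in\cD^b$,
\[
\cH^{d-m}(G\cap P)\ge\gamma b^{d-m},\qquad\cH^{d-m}(G\cap Q)\le K\ell(Q)^{d-m}.
\]
In that case, if $Nb^{m/p}\le\delta(\gamma/K)^{1/p}$ and $f\in\cC_N$, then
\[
\frac\gamma2\|f\|_p^p\le b^m\int_G|f|^p\dd\cH^{d-m}\le CK\|f\|_p^p .
\]
\item Suppose only that $\cH_\infty^{d-m}(G\cap P)\ge\gamma b^{d-m}$ for all $P\in\cD_0^b$. Then
the left inequality holds, with constant $c\gamma$, whenever $Nb^{m/p}\le\delta\gamma^{1/p}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $T_b=\sup_Q\theta(Q)$, so (i) is Theorem \ref{th:1} for multiples of $\cH^{d-m}|_G$. For
(ii), Frostman's lemma \cite[Theorem 8.8]{Mat} provides measures $\sigma_P$ on $G\cap P$, of mass
at least $c\gamma b^{d-m}$, with $\sigma_P(B(x,t))\le t^{d-m}$ for all balls. (If $m=d$, take
point masses.) The growth bound implies $\sigma_P\le C\cH^{d-m}|_{G\cap P}$. Apply Theorem
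\ref{th:1} to $b^m\sum_P\sigma_P$, for which $\gamma_b\ge c\gamma$ and $T_b\le C$.
\end{proof}

\begin{remark}
The threshold in Theorem \ref{th:1}(ii) is sharp for all $p,q$ when $\alpha>0$. Let $E\in\cD_l$
with $l$ large, and let $\mu=2^{ld}\one_{E+\Z^d}\dd x$. Then $\gamma_1(\mu)=1$. The numbers
$\sup_{\cD_j}\theta$ equal $2^{l\alpha}$ for $j=l$ and decay geometrically on both sides, so
$T_1(\mu)\approx2^{l\alpha}$. For a fixed bump $\varphi$ and $L\ge1$, the function
$f=\varphi(\cdot/L)(1-\sum_{k\in\Z^d}\phi_{E+k})$ vanishes on the support of $\mu$. Lemma
\ref{lem:syn} gives $\|f\|_p\ge cL^{d/p}$ and $[f]\le C(L^{-s}+2^{-l\alpha/p})L^{d/p}$. Taking $L$
large, we see that $A_N(\mu)=0$ for $N=C(\gamma_1/T_1)^{1/p}$.
\end{remark}

\section{The uncertainty principle and irregular sampling}

From now on $1\le p<\infty$ and $1\le q\le\infty$.

\subsection{The lower inequality}
Let $\nu$ be $1$-balanced. Then
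\begin{equation}\label{eq:W}
W_1(\nu)=\sup_{\|a\|_*\le1}\sum_P\Big(\int_PUa\dd\nu\Big)^p .
\end{equation}
For $p=1$ this is the identity $T_1=\tau$ noted above. For $p>1$, apply \eqref{eq:dual} to step
functions $g\ge0$ with $\sum_Pg_P^{p'}\le1$, for which $\Phi(g)=\sum_Pg_P^{p'}e(P)$. In particular
$1\le W_1(\nu)\le\tau(\nu)$.

\begin{proof}[Proof of Theorem \ref{th:2}(i)]
Put $\mathcal Af=\sum_P(\int_Pf\dd\nu)\one_P$. With $h,g,a$ from Lemma \ref{lem:an},
\eqref{eq:W} shows that $\mathcal Af$ is defined and that
$\|\mathcal Af-h\|_p\le\|g\|_p+W_1(\nu)^{1/p}\|a\|_*$. Together with \eqref{eq:Leb} this gives
\begin{equation}\label{eq:av}
\|f-\mathcal Af\|_p\le2\eps\|f\|_p+C_\eps W_1(\nu)^{1/p}[f],\qquad f\in B^s_{p,q}.
\end{equation}
For $f\in\cC_N$ and suitable $\eps,\delta$, the right side is at most $(1-2^{-1/p})\|f\|_p$.
Finally, $\|\mathcal Af\|_p\le\|f\|_{L^p(\nu)}$ by Jensen's inequality.
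\end{proof}

For the converse we must produce a measure. As in nonlinear potential theory
\cite[Chapters 2 and 3]{AH}, the tools are smooth truncation and a minimax theorem. Here they
are applied in all unit cubes at once. Let $P'$ be the closure of $\frac12P$. If $Q\in\cD$ and
$Q^*$ meets $P'$, then $Q\subset P$.

\begin{lemma}\label{lem:tr}
There are $\eps_0,c_0,\Lambda>0$, depending only on $d,s,p,q$, with the following property. Let
$h\ge0$ be a step function with bounded support, and let $a$ be a finite sequence with
$\|a\|_*\le\eps_0\|h\|_p$. Then there is $f\in C_c^\infty\cap\cC_\Lambda$ such that
\[
\|f\|_p\ge c_0\|h\|_p,\qquad0\le f\le\sum_Ph_P\one_{P'\cap\{Va<h_P\}} .
\]
\end{lemma}

\begin{proof}
Let $\eta_P$ be the translates of a fixed nonzero smooth function, with $0\le\eta_P\le\one_{P'}$.
Let $H:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. All sums
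over $P$ are restricted to $h_P>0$. Define
\[
u_{P,j}=\sum_{Q\in\cD_j,\ Q\subset P}\min(1,a_Q/h_P)\,\phi_Q,\qquad
f=\sum_Ph_P\eta_PH\Big(\sum_{j\ge0}u_{P,j}\Big).
\]
On $P'$ we have $\sum_ju_{P,j}\ge\min(1,Va/h_P)$, which gives the pointwise bound for $f$.

Let $f^0=\sum_Ph_P\eta_P$. Telescoping gives $f-f^0=\sum_{j\ge0}f_j$, where
\[
f_j=\sum_Ph_P\eta_Pu_{P,j}\int_0^1H'\Big(\sum_{i<j}u_{P,i}+tu_{P,j}\Big)\dd t .
\]
The coefficients of $u_{P,i}$ are at most $1$. So for $1\le|\beta|\le M$, the derivative
$\partial^\beta$ of the argument of $H'$ is bounded by
$C\sum_{i\le j}2^{i|\beta|}\le C2^{j|\beta|}$. All derivatives of $H$ are bounded, and the chain
and product rules give
\[
|\partial^\beta f_j|\le C2^{j|\beta|}\sum_{Q\in\cD_j}a_Q\one_{2Q},\qquad|\beta|\le M .
\]
By Lemma \ref{lem:syn}, $\|f-f^0\|_p+[f-f^0]\le C\eps_0\|h\|_p$ and $[f^0]\le C\|h\|_p$. Since
$\|f^0\|_p=c\|h\|_p$, it remains to take $\eps_0$ small.
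\end{proof}

\begin{known}[Ky Fan, \cite{Fan}]
Let $X$ be a nonempty compact convex set in a locally convex space, $Y$ a nonempty set, and
$F:X\times Y\to\R$ convex and lower semicontinuous in the first variable. Suppose that for all
$y_1,y_2\in Y$ and $\lambda\in[0,1]$ there is $y\in Y$ with
$F(\cdot,y)\ge\lambda F(\cdot,y_1)+(1-\lambda)F(\cdot,y_2)$. Then $\min_X\sup_YF=\sup_Y\min_XF$.
\end{known}

\begin{proof}[Proof of Theorem \ref{th:2}(ii)]
Let $N\ge\Lambda$. We treat together a measure $\mu$, normalized so that $A_N(\mu)=1$, and a
closed uniqueness set $G$. Put $\kappa=2c_0^{-p}$. Let $\cM_P$ be the set of probability measures
on $P'$ that are at most $\kappa\mu$, respectively that are supported in $G$. Lemma \ref{lem:tr}
with $h=\one_P$ and $a=0$ shows that $\mu(P')\ge c_0^p$, respectively that
$G\cap P'\ne\emptyset$. So $\cM_P$ is nonempty, convex and weak$^*$ compact. We give
$\cM=\prod_P\cM_P$ the product topology and identify $(\nu_P)\in\cM$ with the $1$-balanced
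measure $\nu=\sum_P\nu_P$. We have to find $\nu\in\cM$ with $W_1(\nu)\le C$.

\emph{Step 1: for each finite sequence $a$ there is $\nu\in\cM$ with
$\|Va\|_{L^p(\nu)}\le\eps_0^{-1}\|a\|_*$.}
Let $h_P$ be the least $t\ge0$ such that $P'\cap\{Va\le t\}$ has $\mu$-measure at least
$1/\kappa$, respectively meets $G$. It exists because $Va$ takes finitely many values, and it is
$0$ for all but finitely many $P$. A normalized restriction of $\mu$, respectively a point mass,
gives $\nu_P\in\cM_P$ with $Va\le h_P$ almost everywhere. Thus $\|Va\|_{L^p(\nu)}\le\|h\|_p$.

Suppose that $\|a\|_*<\eps_0\|h\|_p$, and take $f\in\cC_N$ from Lemma \ref{lem:tr}. In the case
of a set, $f$ is nonzero and vanishes on $G$, which is impossible. In the case of a measure,
$\mu(P'\cap\{Va<h_P\})\le1/\kappa$ for all $P$, so
\[
c_0^p\|h\|_p^p\le\|f\|_p^p\le\int f^p\dd\mu\le\kappa^{-1}\|h\|_p^p .
\]
This contradicts the choice of $\kappa$ and completes Step 1.

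It remains to make $\nu$ independent of $a$. Let $\mathcal B$ be the set of finite sequences with
$\|a\|_*\le1$. The sets $Q^*$ are open, so $Va$ is lower semicontinuous. Hence both
functionals $F$ below are affine and lower semicontinuous in the measure.

\emph{Step 2: $q\ge p$.} We use the convexity argument familiar from Maurey's factorization
theorem. Let $F(\nu,a)=\int(Va)^p\dd\nu$ on $\cM\times\mathcal B$. Given $a_1,a_2\in\mathcal B$,
put $a=(\lambda a_1^p+(1-\lambda)a_2^p)^{1/p}$, cube by cube. Then $a\in\mathcal B$ by the
triangle inequality in $\ell^{q/p}$, and $(Va)^p\ge\lambda(Va_1)^p+(1-\lambda)(Va_2)^p$ by
Minkowski's inequality. Fan's theorem and Step 1 give one $\nu\in\cM$ with
$F(\nu,a)\le\eps_0^{-p}$ for all $a\in\mathcal B$. Hence
\begin{equation}\label{eq:strong}
W_1(\nu)\le\tau(\nu)\le\eps_0^{-p}.
\end{equation}

\emph{Step 3: $q<p$.} Fix $P$ and let $F(\nu_P,a)=\int Va\dd\nu_P$ on $\cM_P\times\mathcal B$.
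This is linear in $a$, and $\mathcal B$ is convex. By Step 1, Jensen's inequality and Fan's
theorem, some $\nu_P\in\cM_P$ satisfies $F(\nu_P,a)\le\eps_0^{-1}$ on $\mathcal B$. If $a^P$ is the
restriction of a sequence $a$ to the subcubes of $P$, it follows that
$\int Ua\dd\nu_P\le\eps_0^{-1}\|a^P\|_*$. The $\ell^{q/p}$ quasi-norm is superadditive on
nonnegative sequences, so $\sum_P\|a^P\|_*^p\le\|a\|_*^p$. By \eqref{eq:W},
$W_1(\nu)\le\eps_0^{-p}$.
\end{proof}

\subsection{Uniqueness sets and sampling measures}

\begin{proof}[Proof of Theorem \ref{th:3}(i)]
By scaling we may take $N=\Lambda$ and $b=1$. Let $\nu$ be the measure just constructed. If
$q\ge p$, then $\tau(\nu)\le C$ by \eqref{eq:strong}. Otherwise $p>1$, and
$e_j(R)\le2^{j\alpha(p'-1)}$ for all $R$ because $\nu$ is $1$-balanced. This majorant lies in
$\ell^{q'/p'}$ if $\alpha<0$, and also if $\alpha=0$ and $q=1$. So again $\tau(\nu)\le C$. Now apply
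the last assertion of Proposition \ref{pr:red}.
\end{proof}

The counterexamples are built from sets that are thin only in a prescribed range of scales.
That Besov capacities with $q\neq p$ depend on how a covering is distributed among scales is
an idea of Netrusov \cite{Ne}. Let $\sigma_E$ be normalized Lebesgue measure on $E$. For $p>1$
and a measure $\sigma$ put
\[
r=q'/p',\qquad I_i(\sigma)=2^{i\alpha(p'-1)}\sum_{Q\in\cD_i}\sigma(Q)^{p'},\qquad
I(\sigma)=(I_i(\sigma))_{i\ge0}.
\]

\begin{lemma}\label{lem:thin}
Let $p>1$, and assume that $\alpha>0$, or that $\alpha=0$ and $q>1$. Let $R\in\cD$ and $\kappa>0$.
For every sufficiently large $j$ there are $l>j$ and a set $E$ with the following properties.
\begin{enumerate}
\item $E$ is a union of $k=2^{jd}|R|$ cubes of $\cD_l$, one compactly contained in the interior of
each cube of $\cD_j$ lying in $R$. If $\alpha>0$, then $k2^{-l\alpha}\le C\kappa$.
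\item Some finite sequence $a$, supported in the generations $j<i\le l$, satisfies
$\|a\|_*^p\le\kappa$ and $Va\ge1$ on $\overline E$.
\item $\|(I_i(\sigma_E))_{i>j}\|_{\ell^r}\le C\kappa^{1-p'}$, and $I_i(\sigma_E)$ decays
geometrically for $i\ge l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Sigma_l=\|(2^{i\alpha/p})_{j<i\le l}\|_{\ell^{q'}}$. Then $\Sigma_l\to\infty$ and
$\Sigma_{l+1}\le C\Sigma_l$. Since $\alpha<d$, we have $\Sigma_{j+2}^p\le C2^{j\alpha}<k/\kappa$ for
large $j$. So there is $l>j+2$ with $k/\kappa\le\Sigma_l^p\le Ck/\kappa$. Choose any $E$ as in (i).
If $\alpha>0$, then $\Sigma_l^p\le C2^{l\alpha}$, which gives the bound in (i).

By duality there are $y_i\ge0$, $j<i\le l$, with $\sum y_i=1$ and
$\|(2^{-i\alpha/p}y_i)\|_{\ell^q}=1/\Sigma_l$. Put $a_Q=y_i$ on the $k$ cubes of $\cD_i$ that meet
$E$. Then $Va\ge1$ on $\overline E$ and $\|a\|_*^p=k/\Sigma_l^p\le\kappa$.

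For $j<i\le l$ we have $I_i(\sigma_E)=(2^{i\alpha}/k)^{p'-1}$, and these terms have $\ell^r$ norm
$(\Sigma_l^p/k)^{p'-1}\le C\kappa^{1-p'}$. For $i\ge l$ we have
$I_i(\sigma_E)=2^{-(i-l)sp'}I_l(\sigma_E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}(ii)]
Now $q<p$, so $r>1$, and Lemma \ref{lem:thin} applies. We construct sets $F_n$ and probability
measures $\sigma_n$, starting from $F_0=[0,1)^d$ and $\sigma_0=\sigma_{F_0}$. Note that
$I(\sigma_0)\in\ell^r$.

Suppose that $F_{n-1}$ is a finite disjoint union of dyadic cubes $R$ and that
$\sigma_{n-1}=\sum_R\lambda_R\sigma_R$ with $\lambda_R>0$. Since $r>1$, we may subdivide the cubes so
that $\|(\lambda_R)\|_{\ell^r}\le2^{-n}n^{1-p'}$. Apply Lemma \ref{lem:thin} to the cubes $R$ one after
another, with $\kappa=\lambda_R/n$ and with increasing indices $j=j_R\ge n$. Let $E_R$ be the resulting
sets, and put
\[
F_n=\bigcup_RE_R,\qquad\sigma_n=\sum_R\lambda_R\sigma_{E_R},\qquad
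z_R=\lambda_R^{p'}\big(I_i(\sigma_{E_R})\one_{i>j_R}\big)_{i\ge0}.
\]
A cube of $\cD_i$ has the same mass for $\sigma_n$ and $\sigma_{n-1}$ unless it lies in some $R$ with
$i>j_R$. Hence $I(\sigma_n)\le I(\sigma_{n-1})+\sum_Rz_R$. Also
$\|z_R\|_{\ell^r}\le C\lambda_Rn^{p'-1}$. Each $z_R$ eventually decays geometrically. We can therefore
let the indices grow so fast that the tails of the $z_R$, each taken beyond the index of the next
cube, have total norm at most $2^{-n}$. The remaining parts have disjoint supports. Thus
\[
\Big\|\sum_Rz_R\Big\|_{\ell^r}\le Cn^{p'-1}\|(\lambda_R)\|_{\ell^r}+2^{-n}\le C2^{-n},
\]
and $\sup_n\|I(\sigma_n)\|_{\ell^r}<\infty$.

Since $\overline{F_n}\subset F_{n-1}$, the set $F=\bigcap F_n$ is compact. Since $j_R\ge n$ at stage $n$,
it meets the boundary of no dyadic cube. Let $\sigma$ be the weak$^*$ limit of a subsequence of
$(\sigma_n)$. It is a probability measure on $F$, so the masses of dyadic cubes converge along the
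subsequence, and $I(\sigma)\in\ell^r$ by Fatou's lemma. The periodization $\nu$ of $\sigma$ is
$1$-balanced, and $e(P)=I(\sigma)$ for every $P$. Hence $W_1(\nu)<\infty$, and $G=F+\Z^d$ is a
uniqueness set by Theorem \ref{th:2}(i).

If $B_{N'}(\mu)<\infty$, then \eqref{eq:test} and Lemma \ref{lem:thin}(ii) give
$\mu(E_R)\le K\lambda_R/n$, with $K$ independent of $R$ and $n$. So $\mu(F)\le K/n$ for all $n$. The same
holds for the integer translates of $F$, and thus $\mu(G)=0$. If $\alpha>0$, Lemma \ref{lem:thin}(i)
gives $\cH^\alpha_\infty(F)\le C/n$ for all $n$, so $\cH^\alpha(G)=0$.
\end{proof}

\begin{example}\label{ex:hull}
Let $1<p<q$ and $sp\le d$. We show that the convex combinations in $T_b$ and $W_b$ cannot be replaced
by single cubes. Apply Lemma \ref{lem:thin} in every unit cube $P$, with $\kappa=1$ and with
pairwise disjoint ranges $(j_P,l_P]$. The measure $\nu=\sum_P\sigma_{E_P}$ is $1$-balanced and has
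support $G=\bigcup_P\overline{E_P}$. Inside $P$, all cubes of one generation that have positive mass
have the same mass. So $e(R)\le I(\sigma_{E_P})$ for $R\subset P$. As $I_i(\sigma_{E_P})=2^{-isp'}$ for
$i\le j_P$, we get $\sup_{R\in\cD}\|e(R)\|_{\ell^r}<\infty$.

On the other hand, add the sequences of Lemma \ref{lem:thin}(ii) over the unit cubes in $[0,L)^d$.
They occupy different generations, so the sum has norm at most $L^{d/q}$. By \eqref{eq:test}, every
measure $\mu$ on $G$ with some $B_N(\mu)<\infty$ satisfies $\mu([0,L)^d)=O(L^{dp/q})=o(L^d)$. Such a
measure has $\gamma_b(\mu)=0$ for all $b$. Hence $B_N(\nu)=\infty$ for all $N$, and $G$ supports no
sampling measure. By Theorem \ref{th:3}(i), $G$ is not a uniqueness set for any $\cC_N$, so also
$A_N(\nu)=0$ for all $N$.
\end{example}

\subsection{Irregular sampling}
The lower inequality alone is enough for linear reconstruction with error of order $b^s$. As in
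\cite[Section 3.2]{JM}, we reduce to bandlimited functions and use an iteration of
Feichtinger--Gr\"ochenig type \cite{FG}.

\begin{corollary}
Let $\nu$ be $b$-balanced with $K=W_b(\nu)<\infty$. There is a linear operator
$S:L^p(\nu)\to L^p(\R^d)$, of norm at most $2$, such that
\[
\|f-Sf\|_p\le CK^{1/p}b^s[f],\qquad f\in B^s_{p,q}.
\]
\end{corollary}

\begin{proof}
Take $b=1$. Let $\chi\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$, and let $\Pi_\lambda$ be the Fourier
multiplier with symbol $\chi(\cdot/\lambda)$. The Littlewood--Paley description of $[\,\cdot\,]$ gives
\[
\|\Pi_\lambda u\|_p\le C\|u\|_p,\quad[\Pi_\lambda u]\le C\min(\lambda^s\|u\|_p,[u]),\quad
\|u-\Pi_\lambda u\|_p\le C\lambda^{-s}[u].
\]
Let $\lambda^s=cK^{-1/p}$. By \eqref{eq:av}, with first $\eps$ and then $c$ small, the operator
$\mathcal R=(\mathrm{Id}-\mathcal A)\Pi_\lambda$ has norm at most $1/2$ on $L^p$. Put
$S=(\mathrm{Id}-\mathcal R)^{-1}\mathcal A$. If $\Pi_\lambda g=g$, then $\mathcal Ag=g-\mathcal Rg$, so
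$Sg=g$. This applies to $g=\Pi_{\lambda/2}f$. With $u=f-g$, another use of \eqref{eq:av} gives
\[
\|f-Sf\|_p\le\|u\|_p+2\|\mathcal Au\|_p\le C\big(\|u\|_p+K^{1/p}[u]\big)\le CK^{1/p}[f].\qedhere
\]
\end{proof}

By Theorem \ref{th:2}(ii), it follows that every $f\in B^s_{p,q}$ can be recovered linearly from its
values on any closed uniqueness set for $\cC_N$, with $L^p$ error at most $C[f]/N$.

\end{document}
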